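\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{;}{a}{}{,}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\argmin}{\operatornamewithlimits{argmin}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{A Short Proof of the Oracle Inequalities\\ for Nearly-Isotonic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp oracle inequalities of Minami (2020) for nearly-isotonic regression.
One argument covers the constrained and the penalized estimator, both in expectation and with high probability.
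It combines the classical cyclic shift argument for random walk bridges with Gaussian concentration, and it needs no covering of tangent cones and no submodular analysis.
The proof also removes a logarithmic factor from one term and gives an explicit tuning parameter.
As a by-product, the risk bound for piecewise monotone signals holds without the moderate growth condition.

\noindent\textbf{keywords}: nearly-isotonic regression, piecewise monotone signals, oracle inequalities, cyclic shifts, Gaussian concentration
\end{abstract}

\tableofcontents

\section{Introduction}

Isotonic regression fits a nondecreasing vector to noisy data by least squares.
It cannot follow a \textit{piecewise monotone} signal, which increases along a few segments and may drop between them.
To estimate such a signal, one can penalize the decreases of the fit, or limit their total size.

Consider the Gaussian sequence model
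\[
    y = \theta^* + \xi, \qquad \xi \sim N(0, \sigma^2 I_n),
\]
where $\theta^* \in \RR^n$ is unknown and $\sigma > 0$.
Let $\mcV_-(\theta) := \sum_{i=1}^{n-1} (\theta_i - \theta_{i+1})_+$ be the lower total variation.
The \textit{nearly-isotonic regression} of \citet{Tibshirani2011} and its constrained form are
\[
    \hat\theta_\lambda := \argmin_{\theta \in \RR^n}
    \Big\{ \frac12 \norm{y - \theta}_2^2 + \lambda \mcV_-(\theta) \Big\},
    \qquad
    \hat\theta_{\mcV} := \argmin_{\theta:\ \mcV_-(\theta) \le \mcV} \norm{y - \theta}_2^2,
\]
with tuning parameters $\lambda, \mcV \ge 0$.
The main result of \citet[Theorems 4.1 and 4.7]{Minami2020} is that both estimators satisfy an oracle inequality with leading constant one.
Our goal in this paper is to prove this result by a short and self-contained argument.

\subsection{Summary of theoretical results}

For a suitable tuning parameter, either estimator satisfies
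\[
    \frac1n \EE \norm{\hat\theta - \theta^*}_2^2
    \le \inf_{\theta \in \RR^n} \left\{
    \frac1n \norm{\theta - \theta^*}_2^2
    + C \sigma^2 \frac{k(\theta)}{n} \log \frac{\ee n}{k(\theta)}
    + C \sigma^2 \frac{M(\theta)}{k(\theta)} \right\}.
\]
Here, $k(\theta)$ counts the constant pieces of $\theta$, and $M(\theta)$ measures its non-monotonicity.
Minami's bound has an additional factor $\log(\ee n / k(\theta))$ in the last term.
The precise statements are Theorems \ref{thm:constrained} and \ref{thm:penalized}.

The proof has three steps.
First, convexity bounds the excess loss by $D^2$, where $D$ is the distance from $\xi$ to the increments of paths that stay in $[0, \lambda]$ and take prescribed values at the jumps of $\theta$.
Second, a random walk bridge of length $L$ stays in $[0, h]$ with probability at least $L^{-1} \exp(-C \sigma^2 L / h^2)$.
The factor $L^{-1}$ appears because one of the $L$ cyclic shifts of any bridge is nonnegative, and it is the only source of the logarithm.
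Third, concatenating such bridges shows that $D$ is small on an event of probability $p$, with $\log(1/p)$ at most of order $k \log(\ee n / k)$.
Gaussian concentration turns this into a bound on $\EE D$ at the additive cost $\sigma \sqrt{2 \log(1/p)}$.

\subsection{Organization}

Section \ref{sec:related} compares the argument with earlier ones and credits its ingredients.
Section \ref{sec:bounds} states the risk bounds, and Section \ref{sec:discussion} comments on their scope.
The proofs are in Appendix \ref{sec:proofs}.
Appendix \ref{sec:index} concerns an index misprint in the original definition of $M(\theta)$ and is not used in the proofs.

\subsection{Notation}

We write $C$ for universal positive constants and $\mcV(\theta) := \sum_i |\theta_i - \theta_{i+1}|$ for the total variation.
A \textit{connected partition} $\Pi = (A_1, \ldots, A_k)$ of $\{1, \ldots, n\}$ is given by knots $0 = t_1 < \cdots < t_{k+1} = n$ through $A_j = \{t_j + 1, \ldots, t_{j+1}\}$.
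The restriction of $\theta$ to $A_j$ is $\theta_{A_j}$.
The \textit{constant partition} of $\theta$ consists of the maximal intervals on which $\theta$ is constant, and $k(\theta)$ is their number.
For a path $u = (u_0, \ldots, u_n)$, we define $\nabla u \in \RR^n$ by $(\nabla u)_i = u_i - u_{i-1}$.

\section{Related work}\label{sec:related}

The only earlier proof of these oracle inequalities that we know is that of \citet[Appendix D]{Minami2020}, which builds on the analysis of the fused lasso by \citet{Guntuboyina2020}.
For the constrained estimator, it characterizes a tangent cone, covers its unit ball by quantized pieces, and bounds the Gaussian width of each piece using the statistical dimension of the monotone cone.
For the penalized estimator, it further uses a comparison theorem between a subdifferential and its conic hull, together with the weak decomposability of $\mcV_-$, which is derived from the theory of submodular functions.
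None of these steps is needed here.

There are two other lines of work on the fused lasso.
They are relevant because nearly-isotonic regression is a fused lasso applied to shifted data \citep[see][]{ChatterjeeGhoshal2026}.
The projection arguments of \citet{Dalalyan2017} and \citet{Ortelli2021} give sharp oracle inequalities for the penalized estimator, with an additional logarithmic factor.
The elementary arguments of \citet{Zhang2019}, \citet{ZhangChatterjee2022} and \citet{Chatterjee2024} bound each coordinate of the penalized estimator by a case analysis of its level sets and a uniform bound on partial sums.
They exhibit the same dependence on $\lambda$ as Proposition \ref{prop:distance} below, but they lose logarithmic or iterated logarithmic factors.

Our ingredients are known individually.
The reduction to a distance is the standard first step of \citet{Oymak2016}, \citet{Bellec2018} and \citet[Lemma D.4]{Minami2020}, and we reprove it.
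Interpolating the signs of the jumps is the device of \citet{Ortelli2021}.
The idea of bounding a Gaussian width through the volume of a polar cone, and of estimating that volume by symmetry, appears in \citet[Section 3.3]{Chandrasekaran2012}.
Closest in spirit, \citet[Section 4.1]{Lifshits2015}, following Griffin and Kuelbs, bound the energy of the Brownian taut string by isoperimetry and a small ball estimate.
The cyclic shift argument goes back to \citet{Dvoretzky1947} and \citet{Spitzer1956}; see also \citet{Vervaat1979}.
Our contribution is to combine the last two ideas.
The cyclic shift lets the small ball method handle paths pinned to the \textit{boundary} of the strip, which is what the jumps of $\theta$ require.

\section{Risk bounds for nearly-isotonic regression}\label{sec:bounds}

\subsection{Risk bounds for constrained estimators}

Given $\theta \in \RR^n$ and a connected partition with $k$ pieces, define the signs
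\begin{equation}\label{eq:signs}
    w_1 = w_{k+1} = 0, \qquad
    w_j = 1_{\{\theta_{t_j} > \theta_{t_j + 1}\}} \quad (2 \le j \le k),
\end{equation}
and put
\begin{equation}\label{eq:gamma}
    \gamma := \bigg( \sum_{j=1}^k \frac{1_{\{w_j \ne w_{j+1}\}}}{|A_j|} \bigg)^{1/2}.
\end{equation}
For the constant partition of $\theta$, with $k = k(\theta)$, we also define
\begin{align}
    M(\theta) &:= \sum_{j=1}^k \max\left\{ \frac{1}{|A_j|}, \frac kn \right\} 1_{\{w_j \ne w_{j+1}\}}, \label{eq:M} \\
    R(\theta) &:= \sigma^2 \left( \frac kn \log \frac{\ee n}{k} + \frac{M(\theta)}{k} \right). \nonumber
\end{align}

\begin{thm}\label{thm:constrained}
Let $\theta^* \in \RR^n$ and $\mcV \ge 0$. Then
\[
    \frac1n \EE \norm{\hat\theta_{\mcV} - \theta^*}_2^2
    \le \inf_{\theta:\ \mcV_-(\theta) = \mcV}
    \left\{ \frac1n \norm{\theta - \theta^*}_2^2 + C R(\theta) \right\}.
\]
For each $\eta \in (0,1)$, with probability at least $1 - \eta$, the loss $\frac1n \norm{\hat\theta_{\mcV} - \theta^*}_2^2$ is at most the right-hand side plus $4 \sigma^2 n^{-1} \log \eta^{-1}$.
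\end{thm}

Since $\log(\ee n / k) \ge 1$, this contains Theorem 4.1 of \citet{Minami2020}.

\begin{rmk}\label{rmk:index}
Definition \eqref{eq:M} is the one used in Minami's proof (see the end of Appendix D.2 there).
The formula displayed in Section 4.1 of that paper sums over $j \ge 2$ and has the indicator $1_{\{w_{j-1} \ne w_j\}}$.
This has to be read as a misprint, since with that indexing both oracle inequalities are false (Appendix \ref{sec:index}).
\end{rmk}

\subsection{Risk bounds for penalized estimators}

\begin{thm}\label{thm:penalized}
Let $\theta^*, \theta \in \RR^n$ and $\lambda^* := \sigma \sqrt{n / k(\theta)}$.
For every $\lambda \ge \lambda^*$,
\[
    \frac1n \EE \norm{\hat\theta_\lambda - \theta^*}_2^2
    \le \frac1n \norm{\theta - \theta^*}_2^2 + C R(\theta)
    + \frac3n (\lambda - \lambda^*)^2 M(\theta).
\]
For each $\eta \in (0,1)$, with probability at least $1 - \eta$, the loss $\frac1n \norm{\hat\theta_\lambda - \theta^*}_2^2$ is at most the right-hand side plus $6 \sigma^2 n^{-1} \log \eta^{-1}$.
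\end{thm}

Each term is at most its counterpart in Theorem 4.7 of \citet{Minami2020}.
One may take $C = 700$ in Theorems \ref{thm:constrained} and \ref{thm:penalized}.
Our explicit $\lambda^*$ also obeys the upper bound in Proposition 4.8 of that paper.

\begin{prop}\label{prop:lambda}
Suppose that $\mcV_-(\theta) > 0$, and let $k$ and $\gamma$ refer to the constant partition of $\theta$. Then
\[
    \lambda^* \le \sigma \min\left\{ \frac{\norm{\theta}_2}{\mcV_-(\theta)}, \frac1\gamma \right\}
    \sqrt{\left( k + \frac{n M(\theta)}{k} \right) \log \frac{\ee n}{k}}.
\]
\end{prop}

\subsection{Application to piecewise monotone vectors}

The same proof applies to a partition on which $\theta$ is not constant, and it gives the following bound.

\begin{cor}\label{cor:monotone}
Let $(A_1, \ldots, A_m)$ be a connected partition with $\min_j |A_j| \ge c n / m$ for some $c > 0$, and let $\mcV > 0$.
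Suppose that $\theta^*$ is monotone on each $A_j$ and that $\sum_j \mcV(\theta^*_{A_j}) \le \mcV$.
Then, for $\lambda = \min\{ (\sigma^4 n / \mcV)^{1/3}, \sigma \sqrt{n/m} \}$,
\[
    \frac1n \EE \norm{\hat\theta_\lambda - \theta^*}_2^2
    \le C \left\{ \left( \frac{\sigma^2 \mcV}{n} \right)^{2/3}
    + \frac{\sigma^2 m}{n} \left( \log \frac{\ee n}{m} + \frac1c \right) \right\}.
\]
\end{cor}

Corollary 4.12 of \citet{Minami2020} assumes in addition a moderate growth condition on every segment, and its first term carries a factor $\log^{2/3}(\ee n / m)$.
For fixed $c$, our bound has the order of the minimax lower bound in Proposition 3.2 of that paper.

\section{Discussion}\label{sec:discussion}

We have derived the oracle inequalities for both forms of nearly-isotonic regression from one estimate for a random walk bridge.
The argument relies on Gaussian concentration even for the bounds in expectation.
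It therefore does not give the extension to noise with only a finite variance that is sketched in Section 7.1 of \citet{Minami2020}.
The cyclic shift is also specific to one dimension, and we do not know a substitute for it on general graphs.

\appendix

\section{Proofs in Section \ref{sec:bounds}}\label{sec:proofs}

\subsection{Preliminaries}

Fix $\theta \in \RR^n$, $\lambda > 0$ and any connected partition $\Pi = (A_1, \ldots, A_k)$.
Let $w_j$ and $\gamma$ be as in \eqref{eq:signs} and \eqref{eq:gamma}, and write $H := k \log(\ee n / k) \ge k$.
Define
\begin{align*}
    U &:= \{ (u_0, \ldots, u_n) \in [0, \lambda]^{n+1} :\ u_{t_j} = \lambda w_j \text{ for } 1 \le j \le k+1 \}, \\
    D &:= \min_{u \in U} \norm{\xi - \nabla u}_2 .
\end{align*}
As a distance to a fixed set, $D$ is a $1$-Lipschitz function of $\xi$.
For such a function, the Gaussian concentration inequality \citep[Theorem 5.6]{Boucheron2013} states that, for all $x \ge 0$,
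\begin{equation}\label{eq:conc}
    \Pr\{ D \ge \EE D + x \} \le \ee^{-x^2 / (2\sigma^2)}, \qquad
    \Pr\{ D \le \EE D - x \} \le \ee^{-x^2 / (2\sigma^2)}.
\end{equation}

\subsection{The main estimates}

\noindent\textbf{Step 1: Reducing the loss to a distance}

\begin{lem}\label{lem:basic}
Let $\hat\theta$ be either $\hat\theta_\lambda$, or $\hat\theta_{\mcV}$ with $\mcV = \mcV_-(\theta)$.
Put $G := \sum_j \mcV(\theta_{A_j})$. Then
\[
    \norm{\hat\theta - \theta^*}_2^2 \le \norm{\theta - \theta^*}_2^2 + D^2 + 2 \lambda G.
\]
\end{lem}

\begin{proof}
Let $u \in U$.
Since $u_0 = u_n = 0$, summation by parts gives $\langle \nabla u, v \rangle = \sum_{i=1}^{n-1} u_i (v_i - v_{i+1})$ for all $v \in \RR^n$.
Each difference $\lambda (v_i - v_{i+1})_+ - u_i (v_i - v_{i+1})$ lies between $0$ and $\lambda |v_i - v_{i+1}|$, and it vanishes if $v = \theta$ and $i$ is a knot.
Hence
\begin{equation}\label{eq:parts}
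    \langle \nabla u, \hat\theta \rangle \le \lambda \mcV_-(\hat\theta), \qquad
    \lambda \mcV_-(\theta) \le \langle \nabla u, \theta \rangle + \lambda G.
\end{equation}
Both estimators satisfy
\[
    \langle y - \hat\theta, \theta - \hat\theta \rangle \le \lambda \mcV_-(\theta) - \lambda \mcV_-(\hat\theta).
\]
For $\hat\theta_\lambda$, this is the first order optimality condition.
For the projection $\hat\theta_{\mcV}$, the left-hand side is nonpositive and the right-hand side is nonnegative.
Inserting \eqref{eq:parts} and $y = \theta^* + \xi$, we obtain
\begin{align*}
    2 \langle \theta^* - \hat\theta, \theta - \hat\theta \rangle
    &\le 2 \langle \nabla u - \xi, \theta - \hat\theta \rangle + 2 \lambda G \\
    &\le \norm{\xi - \nabla u}_2^2 + \norm{\theta - \hat\theta}_2^2 + 2 \lambda G.
\end{align*}
The left-hand side equals $\norm{\hat\theta - \theta^*}_2^2 + \norm{\theta - \hat\theta}_2^2 - \norm{\theta - \theta^*}_2^2$.
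Minimizing over $u$ proves the lemma.
\end{proof}

\noindent\textbf{Step 2: Keeping a bridge in a strip}

\begin{lem}\label{lem:bridge}
Let $z \sim N(0, \sigma^2 I_L)$ have average $\bar z$ and bridge $b_i := \sum_{l \le i} (z_l - \bar z)$, $0 \le i \le L$.
For every $h > 0$,
\[
    \Pr\{ L \bar z^2 \le \sigma^2 \text{ and } b_i \in [0, h] \text{ for all } i \}
    \ge \frac{1}{2L} \exp\left( - \frac{12 \sigma^2 L}{h^2} \right).
\]
By symmetry, the same holds with $[-h, 0]$ in place of $[0, h]$.
\end{lem}

\begin{proof}
The event $L \bar z^2 \le \sigma^2$ is independent of $b$ and has probability at least $1/2$.

Shifting $z$ cyclically by $s$ places preserves its law and turns its bridge into $(b_{i+s} - b_s)_i$, with indices modulo $L$.
If $b$ is minimal at $s$, the new bridge lies in $[0, \max b - \min b]$.
A union bound over the $L$ shifts gives
\[
    \Pr\{ \max b - \min b \le h \} \le L \Pr\{ b_i \in [0, h] \text{ for all } i \}.
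\]

To bound the left-hand side, write $z_1 + \cdots + z_i = \sigma W_i$ for a standard Brownian motion $W$, and let $T$ be the first time at which $\sigma |W_t| = h/3$.
Since $b_i - b_l = \sigma (W_i - W_l - \frac{i - l}{L} W_L)$, the event $T > L$ implies $\max b - \min b \le h$.
For $\omega = 3 \pi \sigma / (2h)$, the martingale $\ee^{\omega^2 t / 2} \cos(\omega W_t)$ starts at $1$ and vanishes at $T$.
Stopping it at $\min\{T, L\}$ gives $1 \le \ee^{\omega^2 L / 2} \Pr\{ T > L \}$.
Finally, $\omega^2 / 2 = 9 \pi^2 \sigma^2 / (8 h^2) \le 12 \sigma^2 / h^2$.
\end{proof}

\noindent\textbf{Step 3: Bounding the distance}

\begin{prop}\label{prop:distance}
We have $\EE D \le 4 \sigma \sqrt H + \lambda \gamma + 10 \sigma^2 \sqrt n / \lambda$.
\end{prop}

\begin{proof}
Let $\rho = (\rho_0, \ldots, \rho_n)$ interpolate the values $\rho_{t_j} = w_j$ linearly, so that $\norm{\nabla \rho}_2 = \gamma$.
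Split each $A_j$ into a left half $\{ i \in A_j : i \le (t_j + t_{j+1})/2 \}$, labeled $w_j$, and the remaining right half, labeled $w_{j+1}$.
Discard empty halves.
Then $\rho_i \in [0, \frac12]$ on halves labeled $0$, and $\rho_i \in [\frac12, 1]$ on halves labeled $1$.

Let $\Omega$ be the event that the restriction of $\xi$ to every half satisfies the conditions in Lemma \ref{lem:bridge}, with the strip $[0, \lambda/2]$ for label $0$ and $[-\lambda/2, 0]$ for label $1$.
By independence of the halves and concavity of the logarithm,
\begin{equation}\label{eq:prob}
    \log \frac{1}{\Pr(\Omega)}
    \le 2 \sum_{j=1}^k \log(2 |A_j|) + \frac{48 \sigma^2 n}{\lambda^2}
    \le 2H + \frac{48 \sigma^2 n}{\lambda^2}.
\end{equation}

Let $\bar\xi \in \RR^n$ be obtained by replacing $\xi$ by its average on each half, and set
\[
    u_i := \lambda \rho_i + \sum_{l \le i} (\xi_l - \bar\xi_l), \qquad 0 \le i \le n.
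\]
On each half, the sum is the bridge of that half, and it vanishes at all knots.
Thus $u \in U$ on $\Omega$.
Moreover, $\norm{\bar\xi}_2^2 \le 2k \sigma^2$ on $\Omega$, because there are at most $2k$ halves.
Therefore, on $\Omega$,
\[
    D \le \norm{\xi - \nabla u}_2 = \norm{\bar\xi - \lambda \nabla \rho}_2 \le \sigma \sqrt{2k} + \lambda \gamma =: r.
\]
The lower tail in \eqref{eq:conc} now gives $\Pr(\Omega) \le \exp( - (\EE D - r)_+^2 / (2 \sigma^2) )$.
Comparing with \eqref{eq:prob}, we conclude that
\[
    \EE D \le r + \sigma \sqrt{4H + 96 \sigma^2 n / \lambda^2}
    \le 4 \sigma \sqrt H + \lambda \gamma + 10 \sigma^2 \sqrt n / \lambda. \qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:constrained} and \ref{thm:penalized}}

Let $X := (D - \EE D)_+$.
The upper tail in \eqref{eq:conc} gives
\begin{equation}\label{eq:X}
    \EE X^2 \le 2 \sigma^2, \qquad
    \Pr\{ X^2 \le 2 \sigma^2 \log \eta^{-1} \} \ge 1 - \eta.
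\end{equation}
Take $\Pi$ to be the constant partition of $\theta$, and write $M = M(\theta)$ and $R = R(\theta)$.
Then $G = 0$, $\gamma^2 \le M$, and $nR = \sigma^2 (H + nM/k) \ge \sigma^2$.
For $\lambda \ge \lambda^* = \sigma \sqrt{n/k}$, we have $\sigma^2 \sqrt n / \lambda \le \sigma \sqrt H$ and $\lambda^* \gamma \le \sigma \sqrt{nM/k}$.
Hence Proposition \ref{prop:distance} yields
\begin{equation}\label{eq:final}
    D \le 15 \sqrt{nR} + (\lambda - \lambda^*) \sqrt M + X.
\end{equation}
In particular, $D^2 \le 675 nR + 3 (\lambda - \lambda^*)^2 M + 3 X^2$.
Together with Lemma \ref{lem:basic} and \eqref{eq:X}, this proves Theorem \ref{thm:penalized}.

For the constrained estimator, $\lambda$ is at our disposal, and we choose $\lambda = \lambda^*$.
Then \eqref{eq:final} gives $D^2 \le 450 nR + 2 X^2$.
By Lemma \ref{lem:basic} and \eqref{eq:X}, both bounds of Theorem \ref{thm:constrained} hold for each fixed $\theta$ with $\mcV_-(\theta) = \mcV$.
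The quantity under the infimum is not random, so we can pass to the limit along a minimizing sequence. \qed

\subsection{Proof of Proposition \ref{prop:lambda}}

Apply \eqref{eq:parts} with the constant partition and $u = \lambda \rho$.
This gives $\mcV_-(\theta) \le \langle \nabla \rho, \theta \rangle \le \gamma \norm{\theta}_2$.
So the minimum in the statement equals $1/\gamma \ge M(\theta)^{-1/2}$, and the right-hand side is at least $\sigma \sqrt{n/k}$. \qed

\subsection{Proof of Corollary \ref{cor:monotone}}

Take $\theta = \theta^*$ and $\Pi = (A_1, \ldots, A_m)$, so that $G \le \mcV$ and $\gamma^2 \le m^2 / (cn)$.
Lemma \ref{lem:basic}, Proposition \ref{prop:distance} and \eqref{eq:X} give
\[
    \EE \norm{\hat\theta_\lambda - \theta^*}_2^2
    \le 2 \lambda \mcV + C \left( \sigma^2 m \log \frac{\ee n}{m}
    + \frac{\lambda^2 m^2}{cn} + \frac{\sigma^4 n}{\lambda^2} \right).
\]
For the stated $\lambda$, we have
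\[
    \lambda \mcV \le (\sigma^4 n \mcV^2)^{1/3}, \qquad
    \frac{\lambda^2 m^2}{n} \le \sigma^2 m, \qquad
    \frac{\sigma^4 n}{\lambda^2} = \max\{ (\sigma^4 n \mcV^2)^{1/3}, \sigma^2 m \}.
\]
Dividing by $n$ completes the proof. \qed

\section{The indexing in the definition of $M(\theta)$}\label{sec:index}

Let $n = q^2$ for an integer $q \ge 2$, and let $\theta^* = (a, 0, \ldots, 0)$ with $a > 0$.
The misprinted formula in Remark \ref{rmk:index} gives $M(\theta^*) = 2/n$.
The oracle inequalities would then bound $\EE \norm{\hat\theta - \theta^*}_2^2$ by $C \sigma^2 \log n$, for $\mcV = a$ and for some $\lambda$.
The next proposition rules this out for large $n$.

\begin{prop}
If $a$ is large enough, depending on $n$ and $\sigma$, then each of the estimators $\hat\theta_\lambda$ ($\lambda \ge 0$) and $\hat\theta_{\mcV}$ ($\mcV > 0$) satisfies
$\EE \norm{\hat\theta - \theta^*}_2^2 \ge \sigma^2 (n^{1/4} - 1)^2 / 8$.
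\end{prop}

\begin{proof}
By Lagrange duality, $\hat\theta = \hat\theta_\lambda$ for some, possibly random, $\lambda \ge 0$.
The optimality condition gives $d := \hat\theta - \theta^* = \xi - \nabla u$, where $u \in [0, \lambda]^{n+1}$, $u_0 = u_n = 0$, and $u_1 = \lambda$ if $\hat\theta_1 > \hat\theta_2$.

Suppose that $\norm{d}_2 < a/2$.
Then $\hat\theta_1 > \hat\theta_2$, so $\lambda = \xi_1 - d_1 \le |\xi_1| + \norm{d}_2$.
Splitting $\{1, \ldots, n\}$ into $q$ intervals $I$ of length $q$, we get
\[
    Y := \frac1q \sum_I \Big| \sum_{i \in I} \xi_i \Big| - |\xi_1|
    \le \frac{\norm{d}_1}{q} + \lambda - |\xi_1| \le 2 \norm{d}_2 .
\]
Thus $2 \norm{d}_2 \ge \min\{a, Y\}$ in all cases.
As $a \to \infty$, the expectation of this minimum tends to $\EE Y = \sigma \sqrt{2/\pi} \, (\sqrt q - 1)$.
The claim follows from Jensen's inequality and $2\pi < 8$.
\end{proof}

\begin{thebibliography}{99}

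\bibitem[Bellec(2018)]{Bellec2018}
P.~C. Bellec.
Sharp oracle inequalities for least squares estimators in shape restricted regression.
\textit{Ann. Statist.}, 46:745--780, 2018.

\bibitem[Boucheron et~al.(2013)]{Boucheron2013}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\textit{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Chandrasekaran et~al.(2012)]{Chandrasekaran2012}
V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and A.~S. Willsky.
The convex geometry of linear inverse problems.
\textit{Found. Comput. Math.}, 12:805--849, 2012.

\bibitem[Chatterjee(2024)]{Chatterjee2024}
S.~Chatterjee.
Minmax trend filtering: Generalizations of total variation denoising via a pointwise formula.
arXiv:2410.03041, 2024.

\bibitem[Chatterjee and Ghoshal(2026)]{ChatterjeeGhoshal2026}
S.~Chatterjee and D.~Ghoshal.
Pointwise minmax representations for total variation denoising on graphs.
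arXiv:2611.25287, 2026.

\bibitem[Dalalyan et~al.(2017)]{Dalalyan2017}
A.~S. Dalalyan, M.~Hebiri, and J.~Lederer.
On the prediction performance of the Lasso.
\textit{Bernoulli}, 23:552--581, 2017.

\bibitem[Dvoretzky and Motzkin(1947)]{Dvoretzky1947}
A.~Dvoretzky and T.~Motzkin.
A problem of arrangements.
\textit{Duke Math. J.}, 14:305--313, 1947.

\bibitem[Guntuboyina et~al.(2020)]{Guntuboyina2020}
A.~Guntuboyina, D.~Lieu, S.~Chatterjee, and B.~Sen.
Adaptive risk bounds in univariate total variation denoising and trend filtering.
\textit{Ann. Statist.}, 48:205--229, 2020.

\bibitem[Lifshits and Setterqvist(2015)]{Lifshits2015}
M.~Lifshits and E.~Setterqvist.
Energy of taut strings accompanying Wiener process.
\textit{Stochastic Process. Appl.}, 125:401--427, 2015. arXiv:1405.1651.

\bibitem[Minami(2020)]{Minami2020}
K.~Minami.
Estimating piecewise monotone signals.
\textit{Electron. J. Statist.}, 14:1508--1576, 2020. arXiv:1905.01840.
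Numbering and formulas refer to the arXiv version dated 7 March 2020.

\bibitem[Ortelli and van~de Geer(2021)]{Ortelli2021}
F.~Ortelli and S.~van~de Geer.
Prediction bounds for higher order total variation regularized least squares.
\textit{Ann. Statist.}, 49:2755--2773, 2021.

\bibitem[Oymak and Hassibi(2016)]{Oymak2016}
S.~Oymak and B.~Hassibi.
Sharp MSE bounds for proximal denoising.
\textit{Found. Comput. Math.}, 16:965--1029, 2016.

\bibitem[Spitzer(1956)]{Spitzer1956}
F.~Spitzer.
A combinatorial lemma and its application to probability theory.
\textit{Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem[Tibshirani et~al.(2011)]{Tibshirani2011}
R.~J. Tibshirani, H.~Hoefling, and R.~Tibshirani.
Nearly-isotonic regression.
\textit{Technometrics}, 53:54--61, 2011.

\bibitem[Vervaat(1979)]{Vervaat1979}
W.~Vervaat.
A relation between Brownian bridge and Brownian excursion.
\textit{Ann. Probab.}, 7:143--149, 1979.

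\bibitem[Zhang(2019)]{Zhang2019}
T.~Zhang.
Element-wise estimation error of a total variation regularized estimator for change point detection.
arXiv:1901.00914, 2019.

\bibitem[Zhang and Chatterjee(2022)]{ZhangChatterjee2022}
T.~Zhang and S.~Chatterjee.
Element-wise estimation error of generalized fused lasso.
arXiv:2203.04369, 2022.

\end{thebibliography}

\end{document}
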